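\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\menu}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rank}
\newcommand{\result}[2]{\medskip\noindent\textbf{Theorem #1:} #2\par\medskip}

\title{Tight Bounds on the Primitive Complexity of Bundle-Size Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers a menu of bundles of $m$ items to one buyer. The \emph{primitive complexity} of the menu, introduced by Babaioff, Dobzinski and Kupfer [EC'23], is the number of value and demand queries needed to find the buyer's most profitable entry. They proved that for every distribution over weighted matroid rank valuations, a $1-\eps$ fraction of the revenue of bundle-size pricing can be collected with expected complexity $O(\eps^{-3}\log^4 m)$. We show that the right bound is $\Theta(\min\{m,\log(m/\eps)\})$, for all $\eps\le 1/200$.

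We also answer two of their open questions. First, for gross substitutes valuations the most valuable set of size $k$ can be found with polylogarithmically many queries. Bundle-size pricing for this class has complexity $\Theta(\log m)$ for every fixed small $\eps$, but the dependence on $\eps$ becomes $\eps^{-1/2}$, up to logarithmic factors. Second, for every distribution over additive valuations, however correlated, expected complexity $O(\log(m/\eps))$ suffices for a $1-\eps$ fraction of the optimal revenue over \emph{all} menus, including menus of lotteries.
\end{abstract}

\section{Introduction}

One way to measure the simplicity of a selling mechanism is to count the entries of its menu \cite{HN}. This count is exponential for some very familiar mechanisms. One example is selling each item at its own price. Another is \emph{bundle-size pricing}, where the buyer pays $p_k$ and picks any $k$ items.

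Babaioff, Dobzinski and Kupfer \cite{BDK} proposed to measure the work of choosing from the menu instead. Their unit of work is one purchase at item prices, that is, a demand query that also reports the value of the demanded set. The \emph{primitive complexity} of a menu is the number of such operations needed to find a most profitable entry.

\paragraph{The Primitive Complexity of Bundle-Size Pricing.}
The main theorem of \cite{BDK} concerns an arbitrary distribution over weighted matroid rank valuations. It converts any bundle-size menu into one that keeps a $1-\eps$ fraction of the revenue and needs $O(\eps^{-3}\log^4m)$ queries in expectation. Its main ingredient is a randomized algorithm that finds a \emph{$k$-optimal} set, a most valuable set of size $k$, with $O(\log^3m)$ queries. The same paper shows that finding a $k$-optimal set takes $\Omega(\sqrt m)$ queries deterministically, even for additive valuations, and exponentially many for submodular valuations.

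We know of no later improvement of these upper bounds, and of no lower bound for randomized algorithms with demand queries on these classes below submodular. Two of the questions raised in \cite{BDK} are whether polylogarithmically many queries find a $k$-optimal set for gross substitutes valuations, and whether polylogarithmic primitive complexity is compatible with a $1-\eps$ fraction of the optimal revenue. The second was open even for independent additive values.

\paragraph{Our Results.}
We determine the complexity in the setting of \cite{BDK}, in both parameters. As in their theorem, the complexity of a menu is an expectation over the valuation and the coins of the algorithm.

\result{I}{For every distribution over weighted matroid rank valuations, a $1-\eps$ fraction of the revenue of any bundle-size menu is obtained by a bundle-size menu of primitive complexity $O(\min\{m,\log(m/\eps)\})$. For every $\eps\le1/200$ this is tight, already for additive valuations.}

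For gross substitutes valuations the dependence on $m$ stays the same, and the dependence on $\eps$ is exponentially worse.

\result{II}{For gross substitutes valuations, the same revenue guarantee is obtained with primitive complexity $O\big(\log m+\sqrt{\eps^{-1}\log m}\cdot\log(1/\eps)\big)$. For $1/m\le\eps\le1/200$, some distributions require $\Omega\big(\log m+\sqrt{\eps^{-1}\log m}\big)$.}

The method behind Theorem I is not tied to bundle-size pricing, and it answers the question about optimal revenue.

\result{III}{For every distribution over additive valuations, a $1-\eps$ fraction of the revenue of any menu, with or without lotteries, is obtained by a menu of primitive complexity $O(\min\{m,\log(m/\eps)\})$. The algorithm is deterministic, and the new menu has no lotteries if the old one has none. The bound is tight for $\eps\le m^{-4}$.}

The bounds for bundle-size pricing rest on new bounds for finding a $k$-optimal set. These hold for every valuation and under adversarial tie-breaking.

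\result{IV}{For weighted matroid rank valuations and every $1\le k<m$, the randomized query complexity of finding a $k$-optimal set is $\Theta(\log m)$. For gross substitutes valuations $O(\log^2m\log\log m)$ queries suffice, and $O(\log m)$ suffice if the values are integers, of any magnitude.}

\paragraph{Connections to Earlier Work.}
Our selection algorithm is a form of QuickSelect \cite{Hoare}, as is that of \cite{BDK}. The new ingredient is a pivot for gross substitutes valuations that costs two value queries. Its analysis, and our treatment of ties, resemble the sampling arguments of \cite{Clarkson,KKT}.

The menus combine four known ideas. A proportional discount protects revenue against small changes in the menu \cite{BBHM,HN}. A random perturbation separates the best entry from the rest \cite{MVV,BV}. Buyers with very high values can be assumed to be rare, since otherwise the grand bundle is profitable \cite{BDK}. Finally, a concave function can be sandwiched between chords and tangents \cite{Rote}. The rank potential in our $\Omega(\log m)$ bound is similar in spirit to simulation arguments for parity decision trees \cite{CMSS}.

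Rubinstein and Zhao \cite{RZ} implement any mechanism for a bounded additive buyer with $O(m\log m)$ bits of expected communication. Their buyer may send arbitrary messages, so this does not bound the number of demand queries. Yang and Dworczak \cite{YD} study a different notion of easy choice, in which local search must find the best entry.

\paragraph{Future Directions.}
Two gaps remain for gross substitutes valuations. The bounds of Theorem II differ by a factor of up to $\log(1/\eps)$. We also do not know whether $O(\log m)$ queries find a $k$-optimal set when ties are adversarial and nothing is known about the precision of the values. For additive valuations, we have not shown that Theorem III is tight when $\eps$ is constant.

\section{Model and Preliminaries}

\paragraph{Valuations.}
There is a set $M$ of $m$ items. A valuation is a monotone function $v:2^M\to\R_{\ge0}$ with $v(\emptyset)=0$. We write $v(T\mid S)=v(S\cup T)-v(S)$ and $V=v(M)$. The valuation is \emph{additive} if $v(S)=\sum_{j\in S}v_j$. It is \emph{weighted matroid rank} if there are a matroid and weights $w_j\ge0$ such that $v(S)$ is the largest weight of an independent subset of $S$.

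For \emph{gross substitutes} (GS) we use a known characterization (\cite{FY} together with \cite[Corollary 1.4]{MS}): a function $u:2^N\to\R$ is GS if and only if
\begin{equation}\label{eq:exc}
|X|<|Y|\quad\Longrightarrow\quad u(X)+u(Y)\le u(X+j)+u(Y-j)\ \text{ for some } j\in Y\setminus X .
\end{equation}
Each of the three classes is contained in the next \cite{PL}. Logarithms are to base $2$, and asymptotic bounds are for large $m$.

\paragraph{Optimal Sets and Windows.}
Let $u$ be GS on a set $N$ of $n$ items, with $u(\emptyset)=0$. Put $f(k)=\max_{|S|=k}u(S)$, and call the numbers $\delta_k=f(k)-f(k-1)$ the \emph{increments} of $u$. A set $S$ is \emph{optimal} if $u(S)=f(|S|)$. A \emph{window} is a pair $A\subseteq B$ of optimal sets, and it is a window \emph{for $k$} if $|A|\le k\le|B|$. We identify it with the function $u(\cdot\mid A)$ on $B\setminus A$, whose number of items is the \emph{size} of the window. The following facts are standard.

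\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $u$ is submodular and $\delta_1\ge\dots\ge\delta_n$. The greedy algorithm finds optimal sets of all sizes with $O(n^2)$ value queries. If $\delta_n\ge0$ then $u$ is monotone.
\item A window $(A,B)$ is GS and has increments $\delta_{|A|+1},\dots,\delta_{|B|}$. If $S$ is optimal for the window, then $A\cup S$ is optimal for $u$.
\item If $S$ maximizes $u(S)-t|S|$, then $S$ is optimal, $\delta_i\ge t$ for $i\le|S|$, and $\delta_i\le t$ for $i>|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying \eqref{eq:exc} to $S$ and $S+i+j$ gives submodularity. Applying it to optimal sets of sizes $k-1$ and $k+1$ gives $\delta_{k+1}\le\delta_k$. Applying it to optimal sets of sizes $k$ and $k+1$ shows that every optimal set can be extended, and shrunk, by one item to an optimal set. Also $u(j\mid S)\ge u(j\mid N-j)\ge\delta_n$ for $j\notin S$. This proves part 1.

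By shrinking, $B$ contains optimal sets of all smaller sizes. Hence, in the restriction of $u$ to $B$, we can extend $A$ through sets that are optimal for $u$. This proves part 2, since windows inherit \eqref{eq:exc}. In part 3, $|S|$ maximizes the concave function $f(k)-tk$.
\end{proof}

\paragraph{Menus.}
A \emph{bundle-size menu} is a list of pairs $(k,p_k)$ with $p_k\ge0$ that includes $(0,0)$. The entry $(k,p_k)$ gives the buyer profit $f(k)-p_k$. For additive buyers we also consider \emph{general menus}. These are closed sets of pairs $(x,p)\in[0,1]^m\times\R_{\ge0}$ that include $(0,0)$. Here $x_j$ is the probability of receiving item $j$, and the profit is $v\cdot x-p$.

The buyer picks a most profitable entry, breaking ties arbitrarily. The revenue is her expected payment when $v$ is drawn from a known distribution $\D$. A menu is \emph{$(1-\eps)$-optimal} in a family of menus if it earns at least $1-\eps$ times the supremum revenue of the family.

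\paragraph{Queries.}
A value query returns $v(S)$. A demand query names item prices $p_j\in[0,\infty]$ and returns a set maximizing $v(S)-\sum_{j\in S}p_j$, together with its value. Ties may be broken adversarially. The query is \emph{uniform} if all prices are equal. To make a demand query on a window $(A,B)$, we price $A$ at $0$ and $M\setminus B$ at $\infty$. A uniform query at a negative price is answered by the whole window.

\paragraph{The Primitive Complexity.}
Fix a class of valuations and a distribution $\D$ on it. The \emph{primitive complexity} of a menu is the least expected number of queries, over $v\sim\D$ and internal coins, of an algorithm that outputs a most profitable entry. For a bundle-size menu the output includes the items. The algorithm must be correct for every valuation in the class and every outcome of its coins. Most of our lower bounds also hold for \emph{bounded-error} algorithms, which need only be correct with probability $2/3$ on each valuation.

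\section{Algorithms for Finding a $k$-Optimal Set}

\begin{theorem}\label{thm:select}
There are randomized algorithms that always return a $k$-optimal set, and whose expected number of queries on every valuation $v$ is:
\begin{enumerate}
\item $O(\log m)$, if $v$ is weighted matroid rank.
\item $O(\log^2m\log\log m)$, if $v$ is GS.
\item $O(\log m)$, if $v$ is GS and the algorithm is given $\xi>0$ such that distinct increments of $v$ differ by more than $\xi$. If this promise is false, the algorithm is still correct and makes $O(m^2)$ queries in expectation.
\end{enumerate}
\end{theorem}

Part 3 covers integer valuations, with $\xi=1/2$. The algorithms repeatedly shrink a window for $k$ with a uniform demand query, so they need a price near the median increment. The next two lemmas show that the marginal value of a random item with respect to a random set is such a price.

\begin{lemma}\label{lem:count}
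Let $u$ be GS on $N$, let $Z\subseteq N$ and $t\in\R$. At most $|\{i:\delta_i>t\}|$ items $j\in Z$ have $u(j\mid Z-j)>t$. At most $|\{i:\delta_i<t\}|$ items $j\notin Z$ have $u(j\mid Z)<t$.
\end{lemma}
\begin{proof}
Let $T$ consist of $s\ge1$ items of the first kind, and let $X$ be $(s-1)$-optimal. By \eqref{eq:exc} and submodularity, some $j\in T\setminus X$ has
\[
\delta_s\ge u(j\mid X)\ge u(j\mid T-j)\ge u(j\mid Z-j)>t.
\]
Now let $T$ consist of $s\ge1$ items of the second kind, and let $Y$ be $(n-s+1)$-optimal. Applying \eqref{eq:exc} to $N\setminus T$ and $Y$ gives $j\in T\cap Y$ with
$\delta_{n-s+1}\le u(j\mid Y-j)\le u(j\mid N\setminus T)\le u(j\mid Z)<t$.
\end{proof}

\begin{lemma}\label{lem:pivot}
Choose $Z\subseteq N$ and $j\in N$ uniformly and independently, and let $t=u(j\mid Z-j)$. With probability at least $1/2$, at most $7n/8$ increments are larger than $t$ and at most $7n/8$ are smaller.
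\end{lemma}
\begin{proof}
Let $s=\lceil n/8\rceil$. The value $t$ is independent of the event $j\in Z$. So Lemma~\ref{lem:count} gives
\[
\Pr[t>\delta_s]=2\Pr[j\in Z,\ t>\delta_s]\le 2(s-1)/n<1/4.
\]
Likewise $\Pr[t<\delta_{n+1-s}]<1/4$. If neither event occurs, at most $n-s$ increments lie on each side of $t$.
\end{proof}

If many increments equal $t$, an adversarial answer at price $t$ may make no progress. The next lemma, proved in Appendix~\ref{app:ties}, removes the tied increments. Its cost is charged to the amount by which the window shrinks.

\begin{lemma}\label{lem:ties}
Let $u$ be monotone and GS on $n\le m$ items, and let $0<k<n$. There is a procedure that uses value queries and uniform demand queries on windows of $u$, and returns one of the following: a $k$-optimal set, in which case we put $n'=1$, or a window for $k$ of size $n'$ whose increments are all positive. It makes $O(\Lambda\,(1+\E\log(n/n')))$ queries in expectation. Here $\Lambda=1$ if $u$ is weighted matroid rank, and $\Lambda=\log m\log\log m$ in general.
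\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
We keep a window for $k$, initially $(\emptyset,M)$. Denote it by $u$, its item set by $N$, and its size by $n$. We measure $k$ relative to the window, and stop if $k\in\{0,n\}$. To \emph{cut at $t$}, make a uniform demand query at price $t$ and let $S$ be the answer. Pass to the window $(\emptyset,S)$ if $|S|\ge k$, and to $(S,N)$ otherwise. The new increments are all at least $t$ in the first case, and all at most $t$ in the second.

A \emph{phase} draws $t$ as in Lemma~\ref{lem:pivot}. It then either finishes, or reaches a window whose increments are all larger than $t$ or all smaller than $t$. Each phase shrinks the window by a factor of $7/8$ with probability at least $1/2$, so there are $O(\log m)$ phases in expectation. It remains to implement a phase.

\emph{Part 3.} Cut at $t+\xi/2$, and if the first case occurs, end the phase. Otherwise cut at $t-\xi/2$, and if the second case occurs, end the phase. Otherwise the increments lie in an interval of length $\xi$, so the promise says that they all equal $\delta=u(N)/n$. This holds exactly when the maximal profit at uniform price $\delta$ is zero, which we check. If it holds, then $\delta|S|\ge u(S)\ge u(N)-u(N\setminus S)\ge\delta|S|$ for all $S$, so every set is optimal. If it fails, we run the greedy algorithm.

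\emph{Part 2.} Cut at $t$. If the new increments are at least $t$, apply Lemma~\ref{lem:ties} to $u(S)-t|S|$. Otherwise apply it to $u^*(S)=t|S|-u(N)+u(N\setminus S)$, with target size $n-k$. The function $u^*$ satisfies \eqref{eq:exc}, its increments are $t-\delta_{n+1-i}$, and its optimal sets are the complements of those of $u$. In both cases the function is monotone by Lemma~\ref{lem:basic}, and uniform demand queries on its windows are uniform demand queries on windows of $u$. The terms $\log(n/n')$ sum to at most $\log m$ over all phases, so the expected total cost is $O(\Lambda\log m)$.

\emph{Part 1.} First apply Lemma~\ref{lem:ties} to $v$ itself. If it returns a window $(A,B)$, then $v(j\mid B-j)\ge\delta_{|B|}>0$ for all $j\in B$, so $B$ is independent. All later functions are therefore additive, and the algorithm of part 2 runs with $\Lambda=1$.
\end{proof}

\section{Near-Optimal Menus of Low Primitive Complexity}\label{sec:upper}

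In the following theorems $0<\eps\le1/2$, and $\menu$ is a given menu with finite revenue $R$ on $\D$.

\begin{theorem}\label{thm:wmr}
If $\D$ is over weighted matroid rank valuations and $\menu$ is a bundle-size menu, then some bundle-size menu has revenue at least $(1-\eps)R$ and primitive complexity $O(\min\{m,\log(m/\eps)\})$.
\end{theorem}

\begin{theorem}\label{thm:gs}
If $\D$ is over GS valuations and $\menu$ is a bundle-size menu, then some bundle-size menu has revenue at least $(1-\eps)R$ and primitive complexity $O\big(\log m+\sqrt{\eps^{-1}\log m}\cdot\log(1/\eps)\big)$.
\end{theorem}

\begin{theorem}\label{thm:all}
If $\D$ is over additive valuations and $\menu$ is a general menu, then some menu has revenue at least $(1-\eps)R$ and primitive complexity $O(\min\{m,\log(m/\eps)\})$, attained by a deterministic algorithm. It has no lotteries if $\menu$ has none.
\end{theorem}

In all three proofs we perturb the prices at random. The best entry then usually wins by a noticeable margin, so approximate values identify it exactly. The revenue guarantee holds for every outcome of the perturbation, and the query bound holds on average. Hence some fixed outcome satisfies both.

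It suffices to obtain revenue $(1-O(\eps))R$, and we scale so that $R=1$. If $t\Pr[V\ge t]>1$ for some $t$, we sell only the grand bundle, at a price slightly below $t$, and one query suffices. So we assume from now on that
\begin{equation}\label{eq:tail}
\Pr[V\ge t]\le 1/t\qquad\text{for all }t>0 .
\end{equation}
We use the following forms of the discount and isolation arguments.

\begin{lemma}\label{lem:nudge}
Suppose that a buyer pays $p$ and has profit $U$ in $\menu$, and let $0<\eta<1$. In a new menu, let every entry $e$ have a \emph{base price} $b_e$ with $v(e)-b_e\le U$, and an actual price in $[(1-\eta)b_e,\,(1-\eta)b_e+\eta\gamma]$. If some entry $e_0$ has $b_{e_0}\ge p$ and $v(e_0)-b_{e_0}\ge U-\eta\gamma$, then the buyer pays at least $(1-\eta)p-2\gamma$ in the new menu.
\end{lemma}
\begin{proof}
The profit of any entry $e$ is at most $U+\eta b_e$, and that of $e_0$ is at least $U+\eta p-2\eta\gamma$. So the chosen entry has $b_e\ge p-2\gamma$.
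\end{proof}

\begin{lemma}\label{lem:iso}
Consider finitely many affine functions of $s$ whose slopes take at most $n+1$ values, any two at distance at least $d$. Let $s$ have density at most $\varphi$. Except with probability $2n\varphi g/d$, a function that is highest at $s$ exceeds every function of a different slope by more than $g$.
\end{lemma}
\begin{proof}
The upper envelope has at most $n$ breakpoints. If none is within $g/d$ of $s$, the highest function stays highest on a neighborhood of $[s-g/d,s+g/d]$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wmr}]
A set $B$ demanded at a positive uniform price is independent. By Lemma~\ref{lem:basic}, its weights are $\delta_1,\dots,\delta_{|B|}$. Hence any bundle-size menu can be solved with $m+1$ queries: query all singletons, and then make a uniform demand query at a positive price below all their positive values.

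For the logarithmic bound, draw $r$ uniformly from $[0,\eps^2/m]$ and price size $k$ at $(1-\eps)p_k+rk$. Lemma~\ref{lem:nudge} with $\eta=\gamma=\eps$ shows that the revenue is at least $1-3\eps$.

Let $\beta=\eps^2/(8m^4)$. The algorithm queries $V$, and uses the $(m+1)$-query method if $V>m$. Otherwise it obtains a set $B$ demanded at uniform price $\beta$. It then runs a binary search on all the weights in $B$ at once. Each query prices every item of $B$ at the midpoint of its current interval, and all other items at $\infty$. After $\lceil\log(m/\beta)\rceil$ queries these weights are known to within $\beta$. The remaining increments lie in $[0,\beta]$, so all of $f$ is known to within $m\beta$.

If the estimated profit of one size leads by more than $2m\beta$, that size is best, and we apply Theorem~\ref{thm:select}(1). Otherwise we use the $(m+1)$-query method. This happens only if the true lead is at most $4m\beta$. By Lemma~\ref{lem:iso}, that has probability at most $2m\cdot(m/\eps^2)\cdot4m\beta=1/m$ over $r$. Together with \eqref{eq:tail}, the two expensive cases add $O(1)$ to the expected cost.
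\end{proof}

Theorems~\ref{thm:gs} and~\ref{thm:all} are proved in Appendix~\ref{app:upper}. The latter perturbs the price of each item independently. For the former, the increments cannot be learned in parallel, so we refine an estimate of $f$ only near the sizes that may still be best.

\section{Hardness Results}

\begin{theorem}\label{thm:lbselect}
For every $1\le k<m$, a bounded-error algorithm that finds a $k$-optimal set makes $\Omega(\log m)$ queries in expectation on some additive valuation. This holds even if it is given $\xi$ as in Theorem~\ref{thm:select}(3).
\end{theorem}

\begin{theorem}\label{thm:lbmenu}
\begin{enumerate}
\item For $\eps\le1/200$, there is a distribution over additive valuations on which every $(1-\eps)$-optimal bundle-size menu has primitive complexity $\Omega(\log m)$.
\item For $\eps\le m^{-4}$, there is a distribution over additive valuations on which every $(1-\eps)$-optimal menu, bundle-size or general, has primitive complexity $\Omega(\min\{m,\log(1/\eps)\})$.
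\item For $1/m\le\eps\le1/200$, there is a distribution over GS valuations on which every $(1-\eps)$-optimal bundle-size menu has primitive complexity $\Omega(\sqrt{\eps^{-1}\log m})$.
\end{enumerate}
Parts 1 and 3 hold also for bounded-error algorithms.
\end{theorem}

Parts 1 and 2 together give the lower bound of Theorem I. For additive valuations we use the oracle that, given prices $p_j\in[-\infty,\infty]$, returns $S=\{j:v_j>p_j\}$ and $v(S)$. This covers both types of queries. The following lemma says that a price is unlikely to be very close to a value that the sums seen so far do not determine.

\begin{lemma}\label{lem:anti}
Let $z$ be uniform in a box in $\R^d$ whose side lengths are integer multiples of $s$. Let $G$ be an integer matrix with at most $q$ rows, each of $\ell_1$-norm at most $n$. Let $J$ be a set of coordinates such that the columns outside $J$ span the column space of $G$. For all measurable functions $\theta_j$,
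\[
\Pr\big[\,|z_j-\theta_j(Gz)|\le\eta\ \text{ for all } j\in J\,\big]\le n^q(2\eta/s)^{|J|}.
\]
\end{lemma}
\begin{proof}
Condition on a cube of side $s$. Delete dependent rows, leaving $r\le q$ rows, and choose a column basis $I$ disjoint from $J$. The map $z\mapsto(Gz,(z_j)_{j\notin I})$ has a nonzero integer determinant, so it does not decrease volume. By Fubini's theorem, the image of the event has volume at most $(ns)^r(2\eta)^{|J|}s^{d-r-|J|}$. Divide by $s^d$.
\end{proof}

\subsection{An $\Omega(\log m)$ Lower Bound for Randomized Algorithms}

An answer contains a set and a real number, so counting bits gives no bound. We arrange the values in nested clusters, and let noise in the higher values hide the inner structure of the lower clusters.

Take a complete binary tree with $n=2^h$ leaves, numbered $0,\dots,n-1$ from left to right. Let $1/\rho$ be an integer that is large enough in terms of $n$. The $i$-th node $w$ in preorder gets the scale $s_w=\rho^i$ and an independent variable $x_w$, uniform in $[s_w,2s_w]$. Assign $n$ items to the leaves by a uniformly random bijection. The value of an item is the sum of $x_w$ along the path from the root to its leaf, including both ends. We call this the \emph{tree distribution}.

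A left child has scale larger by a factor of at least $1/\rho$ than every node in the subtree of its sibling. So the values lie in $(0,1)$ and decrease from left to right, with gaps larger than $\rho^{2n}$. Call $\kappa<n$ \emph{hard} if it is odd and at least $h/4$ of the first $h-3$ of its $h$ binary digits are ones. For large $h$, the number $n-1$ is hard, and at least $n/4$ numbers are hard.

\begin{lemma}\label{lem:tree}
If $\kappa$ is hard, a bounded-error algorithm that finds the $\kappa$ most valuable items makes $\Omega(h)$ queries in expectation on the tree distribution.
\end{lemma}
\begin{proof}
Let $q=\lfloor h/200\rfloor$. We show that a deterministic algorithm with $q$ queries succeeds with probability at most $1/2$. A bounded-error algorithm must then exceed $q$ queries with probability at least $1/6$.

For $0\le i\le h-3$, let $w_i$ be the ancestor of leaf $\kappa$ at depth $i$. Let $L_i$ be the set of items below $w_i$, and $D_i$ the set of items at leaves to the left of $w_i$. Split $D_i$ into $D_i^0$ and $D_i^1$ by the parity of the leaf. Let $A_t$ be the $0/1$ matrix whose rows are the sets returned by the first $t$ queries. Writing $A[X]$ for the columns of $A$ in $X$, define
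\[
\Phi_i(A)=\sum_{c\in\{0,1\}}\big(\rk A[D_i^c\cup L_i]-\rk A[D_i^c]\big)\ \ge 0.
\]
A new row increases $\Phi_i$ by at most $2$. Also $\Phi_{i+1}\le\Phi_i$, because $D_i^c$ grows with $i$ and $D_i^c\cup L_i$ shrinks. Let $\tau_i$ be the first $t$ with $\Phi_i(A_t)>0$, or $\infty$ if there is none. Then $\tau_i\le\tau_{i+1}$.

The \emph{$i$-view} of a run consists of all answers before query $\tau_i$, together with the set, but not the value, returned by query $\tau_i$. The \emph{$i$-flat run} is the run in which all variables strictly below $w_i$ are replaced by zero.

\begin{claim}\label{cl:view}
Given the assignment of items to leaves, the $i$-views of the true run and of the $i$-flat run are at total variation distance at most $1/n$.
\end{claim}
\begin{proof}
Omit the index $i$ and put $s=s_w$. Let $z$ consist of $x_w$ and the variables of the leaves of $D$, and fix all other variables. Then $z$ is uniform in a box as in Lemma~\ref{lem:anti}. The true valuation is $b+Ez+y$ and the flat one is $b+Ez$. Here $b$ and $y$ are fixed, and $y$ is supported on $L$ with $\|y\|_\infty\le4\rho s$. The matrix $E$ gives each item of $D$ its leaf variable, each item of $L$ the variable $x_w$, and every other item zero. Put $\eta=4n\,q!\,\rho s$.

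Consider the flat run. Call a coordinate of $z$ \emph{determined} at query $t$ if its unit vector is in the row space of $A_{t-1}E$. For $t\le\tau$, the columns of $L$ in $A_{t-1}$ are spanned by those of $D$, so $x_w$ is not determined. Call $z$ \emph{bad} if it is within $\eta$ of the boundary of the box, or if in some query $t\le\tau$ an item whose coordinate is not determined has a value within $\eta$ of its price.

Once $t$, the item, and the earlier returned sets are fixed, the price is a function of $A_{t-1}Ez$. By Lemma~\ref{lem:anti} and a union bound, $z$ is bad with probability at most $(n+qn2^{nq}n^q)\cdot2\eta/s$. This is at most $1/n$ if $\rho$ is small enough.

Let $A$ be the matrix of the queries whose values appear in the view, so that $\Phi(A)=0$. For each $c\in\{0,1\}$ there is a vector $\Delta^c$, supported on $D^c$, with $A\Delta^c=Ay$. By Cramer's rule we can choose it, as a function of $A$, with $\|\Delta^c\|_\infty\le\eta$. Suppose that the coordinate of $j\in D$ is determined at a query $t\le\tau$. Then some combination of the rows of $A$ equals the unit vector of $j$ on $D$. Hence $\Delta^0_j=\Delta^1_j$, and both are zero because the supports are disjoint.

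For $z$ that is not bad, let $z'$ be obtained by subtracting $\Delta^0$ from the leaf variables. The true valuation at $z'$ differs from the flat valuation at $z$ by $y-\Delta^0$. This difference lies in the kernel of $A$. It vanishes outside $D\cup L$ and on the determined items, and it is at most $\eta$ in absolute value elsewhere. By induction on the queries, the two runs have the same view.

The view determines $\Delta^0$, so the map $z\mapsto z'$ is injective. It maps into the box, and it is a translation on each of finitely many pieces, so it preserves measure. Thus the probability of any set of views in the true run is at least its probability in the flat run, minus $1/n$.
\end{proof}

In the $i$-flat run all items of $L_i$ have the same value. So, given the $i$-view and the positions of the other items, the arrangement of $L_i$ below $w_i$ is uniform. We use this twice.

First, let $I$ be the set of $i<h-3$ for which $w_{i+1}$ is a right child. Since $\kappa$ is hard, $|I|\ge h/4$. Say that $i$ is a \emph{drop} if $\tau_i<\infty$ and $\Phi_{i+1}(A_{\tau_i})<\Phi_i(A_{\tau_i})$. Follow the potential from $\Phi_0(A_0)=0$, adding rows until time $\tau_i$ and then increasing $i$. It rises by at most $2q$ in total and stays nonnegative, so there are at most $2q$ drops.

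If $\tau_i<\infty$, the $i$-view and the positions outside $L_i$ identify a parity $c$ and an item $j\in L_i$ whose column in $A_{\tau_i}$ is not spanned by the columns of $D_i^c$. For $i\in I$, in the flat run, $j$ belongs to $D_{i+1}^c$ with probability $1/4$, and then $i$ is a drop. By Claim~\ref{cl:view}, in the true run
\[
\Pr[i\text{ is a drop}]\ \ge\ \tfrac14\Pr[\tau_i<\infty]-\tfrac2n\ \ge\ \tfrac14\Pr[\tau_{h-3}<\infty]-\tfrac2n .
\]
Summing over $I$ gives $\Pr[\tau_{h-3}<\infty]\le32q/h+8/n\le0.16+8/n$.

Second, if $\tau_{h-3}=\infty$, the $(h-3)$-view determines the output. Since $\kappa$ is odd, some but not all of the eight items of $L_{h-3}$ are at leaves $0,\dots,\kappa-1$. In the flat run, the output identifies them with probability at most $1/8$. By Claim~\ref{cl:view}, the total success probability is at most $0.16+1/8+9/n<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbselect}]
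Let $k\ge m/2$, and let $n$ be the largest power of two that is at most $m/2$. Use the tree distribution with $\kappa=n-1$. Add $k-\kappa$ items of value $1$ and $m-k-1$ items of value $0$. The promise holds with $\xi=\rho^{2n}$. For $k<m/2$, take the instance for $m-k$ and replace each $v_j$ by $1-v_j$. Once $V$ is known, a query to the new valuation is simulated by one query to the old, with ties broken toward buying.
\end{proof}

\subsection{The Dependence on $m$: Proof of Theorem~\ref{thm:lbmenu}(1)}

We may assume that $m=4n$ is a power of two, by giving the other items value zero. There are three types of buyers. Put $\gamma=1/1000$ and $\beta=(1-\gamma)/4$.
\begin{itemize}
\item Type $C$ has probability $3\beta$. It has value $1$ for half of the items and $0$ for the rest.
\item Type $B$ has probability $\beta$. It has value $3$ for every item.
\item Type $H$ has probability $\gamma$. It has values $\theta+v_j/(8m^2)$, where $\theta$ is uniform in $[3/2,5/2]$. The vector $v$ consists of $n$ values from the tree distribution, $r$ ones and $3n-r$ zeros, where $r$ is uniform in $\{0,\dots,3n\}$.
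\end{itemize}

We first show that a near-optimal menu sells about half of the items to type $H$. In this paragraph and the next, sizes, prices and profits are divided by $m$. Selling size $1/2$ for $1/2$ and size $1$ for $2$, with a vanishing proportional discount, shows that the optimal revenue is at least $3.5\beta$. Fix a $(1-\eps)$-optimal menu. Let $p_C,p_B$ be the highest prices of entries demanded by $C$ and $B$, and let $U_C,U_B$ be their profits. Type $H$ contributes at most $3\gamma$, so
\[
3p_C+p_B\ge3.5-\zeta,\qquad\text{where }\zeta=3.5\eps+3\gamma/\beta<1/20 .
\]
The entry of price $p_C$ has size at least $p_C$, so $U_B\ge2p_C$. Also $p_B\le3-U_B$ and $p_C\le1/2$. These inequalities give $p_C\ge1/2-\zeta$, $U_C\le\zeta$ and $U_B\le1+\zeta$.

Consider a buyer with value $\theta$ for every item. The entry of price $p_C$ gives her at least $(\theta-1)(1/2-\zeta)$. A size $k\le1/4$ costs at least $k-\zeta$, and so gives her at most $(\theta-1)/4+\zeta$. A size $k\ge3/4$ costs at least $3k-1-\zeta$, and so gives her at most $1+\zeta-3(3-\theta)/4$. Both bounds are smaller than the first, as $\zeta<1/20$.

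In the original units, her best size $k(\theta)$ therefore lies strictly between $n$ and $3n$. By Lemma~\ref{lem:iso}, with probability at least $3/4$ over $\theta$ it leads by more than $1/(8m)$. It is then the unique best size for type $H$, whatever $v$ is. Given $\theta$, the number $\kappa=k(\theta)-r$ takes each value in $\{1,\dots,n-1\}$ with probability $1/(3n+1)$. So it is hard with probability at least $1/16$. Given such $\theta$ and $r$, the algorithm must find the $\kappa$ most valuable items of the tree distribution, and Lemma~\ref{lem:tree} applies. \qed

\subsection{The Dependence on $\eps$: Proof of Theorem~\ref{thm:lbmenu}(2)}

We may assume that $m=2n$, and we group the items into $n$ pairs. Let $a_i=3(n+1-i)$ and $P_i=2(a_1+\dots+a_i)$, and let $M_i$ be the union of the first $i$ pairs. Type $T_i$ has probability $1/(2n)$. It has value $a_l$ for each item of pair $l\le i$, and $0$ for the other items. With probability $1/2$ the buyer has type $H_z$, where $z$ is uniform in $[0,1]^n$. This type has values $a_i+z_i$ and $a_i-z_i$ for the two items of pair $i$.

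Selling size $2i$ for $P_i$, with a vanishing proportional discount, extracts the whole value $V$ from every type. So in a $(1-\eps)$-optimal menu the \emph{deficit}, defined as $V$ minus the payment, has expectation at most $\eps P_n$. Put $s=8n\eps P_n$ and $\eta=4s$, and note that $\eta=O(\eps^{1/4})$. Every $T_i$ has deficit at most $s$. With probability at least $3/4$ over $z$, so does $H_z$, and then its maximal profit is at most $s$.

Fix the coins of the algorithm and let $q=\lfloor\min\{n/4-1,\ \frac1{11}\log\frac1{2\eta}\}\rfloor$. Pad shorter runs to $q$ queries. Call a pair \emph{loose} if, in the run on $H_z$, the values of both its items are more than $\eta$ away from their prices in each of the first $q$ queries.

Suppose that at most $q+1$ pairs are loose. Fix the $q$ returned sets. For each pair, fix whether it is loose, and if not, an item and a query that witness this. There are at most $2^{2nq}(2q+1)^n$ choices. The prices are now functions of $Gz$, for a $\{0,\pm1\}$ matrix $G$ with $q$ rows. At least $3n/4-q\ge n/2$ pairs that are not loose lie outside a column basis of $G$. By Lemma~\ref{lem:anti}, the probability that at most $q+1$ pairs are loose is at most
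\[
2^{2nq}(2q+1)^n\,n^q(2\eta)^{n/2}\le2^{5nq-5.5nq}\le1/4 .
\]

So with probability at least $1/2$, more than $q+1$ pairs are loose and the maximal profit is at most $s$. Suppose that the algorithm then stops within $q$ queries and outputs an entry with allocation $x^*$. There is a vector $g$ with $\|g\|_\infty=\eta$ that is constant on each pair, supported on the loose pairs, and orthogonal to $x^*$ and to the $q$ returned sets. Two consecutive sums $g(M_{i-1})$ and $g(M_i)$ differ by $2\eta$. So, changing the sign of $g$ if needed, $g(M_i)\ge\eta$ for some $i$.

The valuation $v'=H_z+g$ gives the same answers as $H_z$, and the output has profit at most $s$ for it. Let $(x,p)$ be an entry bought by $T_i$ with deficit at most $s$. Then $p\le P_i$, and the part of $M_i$ that $x$ does not allocate is worth at most $s$ to $T_i$. It is thus worth at most $2s$ to $v'$. So this entry gives $v'$ a profit of at least $g(M_i)-2s\ge2s$, and the algorithm errs on $v'$. This contradiction shows that it makes more than $q$ queries with probability at least $1/2$ over $z$. \qed

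\subsection{Gross Substitutes: Proof of Theorem~\ref{thm:lbmenu}(3)}

A concave increasing function of $|S|$ satisfies \eqref{eq:exc}, and we use only valuations of this form. Let $H=\sum_{j\le m}1/j$, $\delta_j=1/(jH)$ and $P(k)=\delta_1+\dots+\delta_k$. Put $\lambda=\sqrt{32\eps H}$. If $\lambda>1/16$ then $1/\eps=O(\log m)$ and part 1 suffices, so assume that $\lambda\le1/16$.

Starting at $\lceil\sqrt m\rceil$ and staying below $m$, form consecutive \emph{blocks} $[a,b]$ with $b=a+4d$ and $d=\lceil\lambda a\rceil$. Since $\lambda a\ge1$, we have $b\le(1+8\lambda)a$ and $b+1\le2a$. So the number of blocks is $n=\Omega(H/\lambda)=\Omega(\sqrt{\eps^{-1}\log m})$.

With probability $1/2$ the valuation is $P$. Otherwise it is $\min\{P,P(c)\}$, where $c=a+2d$ is the center of a uniformly random block. Selling each size $k$ for $P(k)$, with a vanishing proportional discount, extracts the whole value. So a $(1-\eps)$-optimal menu has expected deficit at most $\eps$. Type $P$ then has profit at most $2\eps$, and thus $p_k\ge P(k)-2\eps$ for every offered size. Call a block \emph{good} if its type has deficit at most $4\eps$. At least half of the blocks are good.

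The type of a good block buys a size $k$ with $P(c)-4\eps\le p_k\le\min\{P(k),P(c)\}$. Hence $|P(k)-P(c)|\le4\eps$. Moving $d$ steps from $c$ changes $P$ by at least $d/(2aH)\ge\lambda/(2H)>4\eps$, so $|k-c|\le d$. Let $P^+$ agree with $P$ outside the block, and inside the block let
\[
P^+(l)=\min\{P(a)+\delta_a(l-a),\ P(b)-\delta_{b+1}(b-l)\}.
\]
This function is concave and increasing. For $a\le j\le b$ we have $\delta_j-\delta_{j+1}\ge1/(4a^2H)$. Therefore $P^+(k)-P(k)\ge d^2/(8a^2H)\ge4\eps$. For $P^+$, size $k$ has profit at least $4\eps$, and every size outside the block has profit at most $2\eps$. So a correct output for $P^+$ has its size in the block.

Let the demand oracle sort the items by price, and return the first $l$ items, where $l$ is the number of indices $j$ for which the $j$-th increment exceeds the $j$-th lowest price. The increments of $P$ and $P^+$ differ only at indices $a+1,\dots,b$. So a query whose answer on $P$ has a size outside $[a,b]$ has the same answer on $P^+$. The same holds for a value query on a set of such a size.

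Hence, for each good block, the run on $P$ involves a size in the block, in a query or in the output, with probability at least $2/3$. Each size lies in at most two blocks, so the expected number of queries on $P$ is at least $n/6-1$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:ties}}\label{app:ties}

The procedure keeps an optimal set $D$, initially empty, with $|D|<k$ and $\delta_1,\dots,\delta_{|D|}>0$. Whenever $u(D)=u(N)$, it returns any $k$ items that include $D$.

A \emph{push} at price $\theta>0$ is a uniform demand query on the window $(D,N)$. Let $S$ be the answer. If $|D\cup S|\ge k$, the procedure returns the window $(D,D\cup S)$. Otherwise it adds $S$ to $D$, after which $u(j\mid D)\le\theta$ for every $j$. If $u(Y\mid D)\ge\tau>0$ for some set $Y$, then by submodularity a push at $\tau/(2n)$ has $S\ne\emptyset$.

We measure progress by a number $\mu$ that the procedure does not know. For weighted matroid rank functions, $\mu$ is the number of items with $u(j\mid D)>0$. In the general case, it is the number of positive increments of the window $(D,N)$. In both cases $n'\le\mu\le n$ while the procedure runs, and a push decreases $\mu$ by at least $|S|$. The procedure tracks $\mu$ with a guess $y$.

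\begin{claim}\label{cl:probe}
There are constants $C\ge1$ and $0<c_0<1$ with the following property. For every power of two $y\ge1$ there is a \emph{probe}, consisting of $O(\Lambda)$ value queries and pushes, that reports \emph{high} or \emph{low} and satisfies:
\begin{enumerate}
\item It reports high if $y=1$ or if it ends the procedure. If $\mu\ge Cy$, it reports high with probability at least $3/4$.
\item If $\mu\le4Cy$, then conditioned on reporting high, with probability at least $c_0$ it ends the procedure or multiplies $\mu$ by at most $1-c_0$.
\end{enumerate}
\end{claim}

We first derive the lemma. Start with the least power of two $y\ge n$. Probe repeatedly, doubling $y$ after high and halving it after low. For the analysis, pretend that the last probe multiplies $\mu$ by exactly $1-c_0$. Consider the potential
\[
\Psi=b\log\mu+\Big|\log\frac{\mu}{2Cy}\Big|,\qquad\text{where }\ (b-1)\,c_0\log\frac1{1-c_0}=2 .
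\]
We update $y$ first and $\mu$ second. The update of $y$ changes $\Psi$ by at most $1$. Multiplying $\mu$ by $x\le1$ lowers $\Psi$ by at least $(b-1)\log(1/x)$. So when $\mu\le4Cy$, the expected change conditioned on high is at most $-1$. When $\mu>4Cy$, high lowers $\Psi$ by at least $1$. When $\mu<Cy$, so does low. When $\mu\ge Cy$, low has probability at most $1/4$. In every case the expected change is at most $-1/2$.

Initially $\Psi\le b\log n+\log(4C)$, and at all times $\Psi\ge b\log((1-c_0)n')$. Summing the expected changes shows that the expected number of probes is $O(1+\E\log(n/n'))$. It remains to prove the claim.

\subsection{Weighted Matroid Rank Functions}

The set $D$ is independent, because $u(j\mid D-j)\ge\delta_{|D|}>0$ for $j\in D$. It is also optimal. So for $j\notin D$, the marginal $u(j\mid D)$ equals $w_j$ if $D+j$ is independent, and $0$ otherwise. Call $j$ \emph{active} if its marginal is positive. After a push at $\theta$, no item of weight larger than $\theta$ is active.

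The probe puts each item in a set $Y$ with probability $1/y$, and queries $\tau=u(Y\mid D)$. If $\tau=0$ it reports low. Otherwise it pushes at $\tau/(2n)$ and reports high. Take $C=2$. Property 1 holds since $(1-1/y)^{2y}<1/4$.

For property 2, let $\mu\le8y$. If $y=1$, then $\mu$ drops by at least $1\ge\mu/8$. If $y\ge2$, then conditioned on high, $Y$ contains exactly one active item $j$ with probability at least $(1-1/y)^{\mu-1}\ge4^{-8}$. This item is uniform among the active items, and $\tau=w_j$. With probability at least $1/2$, at least half of the active items have weight at least $w_j$. All of these become inactive.

\subsection{Gross Substitutes Functions}

Let $K=\lceil\log m\rceil+1$ and $C=97$. The probe reports high as soon as it has added $y$ items to $D$ or ended the procedure, and otherwise it reports low. This gives property 2. If $y\le K$, it pushes repeatedly at $u(N\mid D)/(2n)$, and so always reports high.

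Now let $y>K$ and $c=\lceil y/K\rceil$. The \emph{scales} are $\pi=2^{-K},\dots,1/4,1/2$. A \emph{trial} at scale $\pi$ draws independent sets $Z,Y\subseteq N\setminus D$, which contain each item with probability $\pi$ and $\pi/(8c)$ respectively. It queries $\tau=u(Y\mid D\cup Z)$, and pushes at $\tau/(2n)$ if $\tau>0$. The trial \emph{succeeds} if it adds at least $c$ items or ends the procedure. Call a scale \emph{rich} if $\Pr[\tau>0]\ge1/4$. By submodularity, a scale that is not rich never becomes rich as $D$ grows.

\begin{claim}\label{cl:rich}
A trial at a rich scale succeeds with probability at least $1/8$.
\end{claim}
\begin{proof}
Let $\delta$ be the $c$-th increment of the window $(D,N)$, or $0$ if there is none. If $\tau>0$ and the trial fails, then $\delta\le\tau/(2n)$. So $Y$ contains an item $j\notin Z$ with $u(j\mid D\cup Z)\ge\tau/n>\delta$. By Lemma~\ref{lem:count}, fewer than $c$ items $j\in Z$ have $u(j\mid D\cup Z-j)>\delta$. For each $j$, this inequality is independent of the event $j\in Z$. So the expected number of items outside $Z$ that satisfy it is at most $c/\pi$. The set $Y$ contains one of them with probability at most $1/8$.
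\end{proof}

\begin{claim}\label{cl:poor}
If no scale is rich, then $\mu\le48cK$.
\end{claim}
\begin{proof}
Let $\Gamma(X)=\{j:u(j\mid D\cup X)>0\}$. We build a set $X$, initially empty, by going through the scales in increasing order. We maintain that $|\Gamma(X)|\le16c/\pi$ just before scale $\pi$. This holds at the start, as $n\le2^K$.

If $|\Gamma(Z)|\ge8c/\pi$, then $Y$ meets $\Gamma(Z)$ with probability more than $1/2$, and then $\tau>0$. Since $\pi$ is not rich, $\Pr[|\Gamma(Z)|\ge8c/\pi]<1/2$. By Markov's inequality, $\Pr[|Z\cap\Gamma(X)|>32c]\le1/2$. Choose a set $Z$ that avoids both events, and add $Z\cap\Gamma(X)$ to $X$. Now $u(D\cup X\cup Z)=u(D\cup X)$. By monotonicity and submodularity, $\Gamma(X)\subseteq\Gamma(X\cup Z)\subseteq\Gamma(Z)$, which restores the invariant.

After the last scale $|\Gamma(X)|\le16c$. The set $X\cup\Gamma(X)$ has at most $48cK$ items, and together with $D$ it has value $u(N)$. So the window has at most $48cK$ positive increments.
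\end{proof}

The probe goes through the scales, and at each one repeats trials until $r=\lceil8\ln(8K)\rceil$ consecutive trials fail. It reports high by the $K$-th success at the latest. So the trials form at most $2K$ runs, each consisting of at most $r$ trials and ending with a success or a change of scale. The cost is $O(K\log K)=O(\Lambda)$.

By Claim~\ref{cl:rich}, the probability that some run consists of $r$ failures, all while its scale is rich, is at most $2K(7/8)^r\le1/4$. Suppose that this does not happen and the probe reports low. Then no scale is rich at the end, so at the end $\mu\le48cK<96y$ by Claim~\ref{cl:poor}. Fewer than $y$ items were added, so at the start $\mu<97y$. This proves property 1. \qed

\section{Missing Proofs from Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:gs}}

If $\eps<m^{-4}$, the greedy algorithm already meets the bound, so assume that $\eps\ge m^{-4}$.

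\paragraph{The Menu.}
Round each price up to a multiple $b_k$ of $\eps^2$, and keep the largest size for each rounded price. Draw $\sigma$ uniformly from $\Sigma=[1+\eps,1+2\eps]$, and charge $b_k/\sigma$. Lemma~\ref{lem:nudge} applies with $\eta=1-1/\sigma\in[\eps/2,2\eps]$ and $\gamma=2\eps$. So the revenue is at least $1-6\eps$.

The algorithm first queries $V$, and we may assume that $V>0$. The initial \emph{candidates} are the kept sizes with $b_k\le2V$, since the others have negative profit. The goal is a candidate that maximizes $g_k=\sigma f(k)-b_k$. Denote the maximum by $\phi(\sigma)$.

Once the size is known, we apply Theorem~\ref{thm:select}(3). The least gap between distinct increments of $v$ is positive, so there is $\xi>0$ for which the promise fails with probability at most $m^{-2}$ under $\D$. This last step thus costs $O(\log m)$ in expectation.

\paragraph{Finding the Size.}
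Draw $T$ uniformly from $[V,2V]$. Let $k(t)$ be the size of the set returned at uniform price $t$, with $k(0)=m$ and $k(T)=0$. A \emph{cell} is an interval $[t,t']$ obtained from $[0,T]$ by repeated halving. It \emph{covers} the sizes from $k(t')$ to $k(t)$, and its \emph{area} is $(t'-t)(k(t)-k(t'))$. The increments between these sizes lie in $[t,t']$. So on the covered sizes, linear interpolation underestimates $f$ by at most the area. Splitting a cell costs one query, and each half has at most half of the area.

The algorithm keeps a partition of $[0,T]$ into cells, initially a single cell. At the start of round $i=0,1,\dots$, every cell that covers a candidate has area at most $a=mT2^{-i}$. Thus each candidate has an estimate in $[g_k-2a,g_k]$. The round does the following:
\begin{itemize}
\item Discard the candidates whose estimate is more than $2a$ below the highest estimate. All maximizers survive, and every survivor has $g_k\ge\phi(\sigma)-4a$.
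\item If one candidate remains, return it. Otherwise split every cell that covers a candidate and has area more than $a/2$.
\end{itemize}
If it ever reaches $m^2$ queries, the algorithm switches to the greedy algorithm. This guarantees termination and changes the cost by at most a constant factor.

\paragraph{The Number of Queries.}
With probability one, no positive endpoint of a cell equals an increment of $v$. Then $k(t)$ depends neither on the tie-breaking nor on $\sigma$. Fix $v$ and such a $T$. Let $Q_i$ be the number of queries in round $i$, and put $\alpha_i=a/V$. We prove three bounds, where probabilities are over $\sigma$:
\begin{align}
Q_i&\le1+\sqrt{2(i+1)/\alpha_i},\label{eq:q1}\\
\E[Q_i]&=O\big(\sqrt{(i+1)/\eps}\big),\label{eq:q2}\\
\Pr[Q_i>0]&\le64V^2\alpha_i/\eps^5.\label{eq:q3}
\end{align}

The cells with area in $(a/2,a]$ are not nested, so their interiors are disjoint. Let $\mathcal C$ be the set of these cells, except for the at most one that contains $0$. For $c=[t,t']\in\mathcal C$, put $\lambda_c=(t'-t)/t\le1$. Let $I_c=[f(k(t')),f(k(t))]$, and let $x_c$ be its length. The intervals $I_c$ have disjoint interiors, so $\sum_cx_c\le V$.

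We have $x_c\ge t\,(k(t)-k(t'))>a/(2\lambda_c)$. The area is at most $mt$, so $t\ge a/(2m)$. Therefore
\[
\sum_c\lambda_c\le\sum_c\log(1+\lambda_c)\le\log(2mT/a)=i+1,\qquad\text{and so}\qquad\sum_c\frac1{x_c}\le\frac{2(i+1)}a .
\]
Now \eqref{eq:q1} follows from $|\mathcal C|^2\le\sum_cx_c\sum_c1/x_c$. For \eqref{eq:q2} we need a lemma.

\begin{lemma}\label{lem:var}
Let $\phi$ be continuous on an interval $\Sigma$ of length $\eps$, and let $b>0$. For $y\in\R$, let $\ell(y)$ be the measure of the set of $\sigma\in\Sigma$ that maximize $y\sigma-\phi(\sigma)$ up to an additive error $b$. Then $\int\ell(y)^2\,dy\le12e^2b\eps$.
\end{lemma}
\begin{proof}
Consider the probability density on $\Sigma$ proportional to $\exp((y\sigma-\phi(\sigma))/b)$, and let $W(y)$ be its variance. The derivative of its mean with respect to $y$ is $W(y)/b$. The mean stays in $\Sigma$, so $\int W(y)\,dy\le b\eps$. The density is within a factor $e$ of its maximum on a set of measure $\ell(y)$, so it is at most $e/\ell(y)$. A density bounded by $h$ has variance at least $1/(12h^2)$. Hence $W(y)\ge\ell(y)^2/(12e^2)$.
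\end{proof}

Apply the lemma with $b=4a$. Let $c$ be a cell split in round $i$, other than the first and the last of them in the order of prices. Then $c\in\mathcal C$, and there are surviving candidates $k^-,k^+$ with $I_c\subseteq[f(k^-),f(k^+)]$. For all $\sigma'\in\Sigma$,
\[
\phi(\sigma')\ge\sigma'f(k^\pm)-b_{k^\pm}\ge\phi(\sigma)-4a+(\sigma'-\sigma)f(k^\pm).
\]
Taking convex combinations, the same holds with any $y\in I_c$ in place of $f(k^\pm)$. That is, $\sigma$ maximizes $y\sigma-\phi(\sigma)$ up to $4a$. So $c$ is split in this way with probability at most $\ell_c/\eps$, where $\ell_c=\inf_{y\in I_c}\ell(y)$. By the Cauchy--Schwarz inequality,
\[
\E[Q_i]\le2+\frac1\eps\sum_c\ell_c\le2+\frac1\eps\sqrt{\sum_c\ell_c^2x_c}\sqrt{\sum_c\frac1{x_c}}\le2+\frac1\eps\sqrt{48e^2a\eps\cdot\frac{2(i+1)}a}.
\]
This proves \eqref{eq:q2}.

If $Q_i>0$, then two candidates have profits within $4a$ of the maximum. The profits $f(k)-sb_k$ are affine in $s=1/\sigma$, which has density at most $4/\eps$. The numbers $b_k$ are distinct multiples of $\eps^2$ in $[0,2V]$. So Lemma~\ref{lem:iso} gives \eqref{eq:q3}.

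Finally we sum over the rounds. Put $J=\log(1/\eps)+\log(2+V)$ and $\alpha^*=\eps^{10}/(2+V)^4$.
\begin{itemize}
\item There are $O(\log m)$ rounds with $\alpha_i\ge\eps$. By \eqref{eq:q1} they cost $O(\log m+\sqrt{\eps^{-1}\log m})$.
\item There are $O(J)$ rounds with $\eps>\alpha_i\ge\alpha^*$. By \eqref{eq:q2} they cost $O(J\sqrt{(\log m+J)/\eps})$ in expectation.
\item For $\alpha_i<\alpha^*$, the product of \eqref{eq:q1} and \eqref{eq:q3} decays geometrically. These rounds cost $O(\sqrt{\log m+J})$ in expectation.
\end{itemize}
By \eqref{eq:tail}, $\E[\log^2(2+V)]=O(1)$, and $\log(1/\eps)=O(\log m)$ by assumption. Taking the expectation over $v$ gives the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

Querying all $m$ items solves any menu, so it remains to prove the logarithmic bound.

\paragraph{The Menu.}
Call an entry \emph{cheap} if its price is at most $2m$, and let $n=\lceil2m/\eps^3\rceil$. Round the allocation of each cheap entry down to multiples of $1/n$, keep the other entries, and take the closure. Draw $r$ uniformly from $[0,\eps^2/m]^m$, and replace each entry $(x,b)$ by $(x,(1-\eps)b+r\cdot x)$. This creates no lotteries.

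If $V\le2m/\eps$, rounding lowers the value of an entry by at most $V/n\le\eps^2$. So Lemma~\ref{lem:nudge} with $\eta=\gamma=\eps$ applies to every buyer who has $V\le2m/\eps$ or whose entry in $\menu$ is not cheap. By \eqref{eq:tail}, the remaining buyers contribute at most $\eps$ to the revenue of $\menu$. The new revenue is therefore at least $1-4\eps$.

\paragraph{The Algorithm.}
Let $\beta=\eps^2/(8n^2m^4)$. Query $V$, and if $V\ge m$, query all items. Otherwise only cheap entries can have nonnegative profit. It suffices to consider the cheapest of them for each allocation, and these form a finite list. A simultaneous binary search finds all $v_j$ to within $\beta$, using $\lceil\log(m/\beta)\rceil=O(\log(m/\eps))$ demand queries. This determines every profit to within $m\beta$. If one entry in the list leads by more than $2m\beta$ in estimated profit, output it. Otherwise query all items.

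The last case occurs only if some other entry in the list is within $4m\beta$ of a best one. These two entries differ in some coordinate $j$. With the other coordinates of $r$ fixed, the profits are affine in $r_j$, with slopes in $\{0,-1/n,\dots,-1\}$. By Lemma~\ref{lem:iso} and a union bound over $j$, the last case has probability at most
\[
m\cdot2n\cdot\frac m{\eps^2}\cdot4m\beta\cdot n=\frac1m .
\]
By \eqref{eq:tail}, the case $V\ge m$ also has probability at most $1/m$. So the expected number of queries is $O(\log(m/\eps))$. Once $r$ is fixed, the algorithm is deterministic. \qed

\end{document}
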